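\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\zz}{\mathfrak z}

\begin{document}

\title{On weak Jacobi forms over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F50, 11H55}
\keywords{Jacobi forms, theta blocks, integral closure, Delaunay polytopes}

\begin{abstract}
We prove that the ring of weak Jacobi forms in $n$ elliptic variables with Fourier coefficients in $\ZZ$ is the integral closure of the ring generated by forms of rank one if and only if $n\le 5$. This gives finite generation over $\ZZ$ up to rank five. In nonnegative weight we prove finite generation over $\ZZ$ for lattices of every rank.
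\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far weak Jacobi forms of lattice index are controlled by forms in a single elliptic variable. We consider the graded ring
$$\cJ_n:=\bigoplus_M\bigoplus_{k\in\ZZ}J_{k,M}^{\ZZ},$$
where $M$ runs through the positive semidefinite integral $n\times n$ matrices and $J_{k,M}^{\ZZ}$ is the group of weak Jacobi forms of weight $k$ and Gram matrix $M$ with Fourier coefficients in $\ZZ$. A \emph{cone} will mean a convex cone $\sigma$ spanned by finitely many such matrices, and $\cJ_\sigma$ is the subring of forms with index in $\sigma$. Let $\cR_n\subseteq\cJ_n$ be the ring generated by $E_4,E_6,\Delta$ and the theta quotients
\begin{equation}\label{eq:gens}
\phi_{-1,1/2}(\tau,r)=\frac{\vartheta(\tau,r)}{\eta^3(\tau)},\qquad
\phi_{0,3/2}(\tau,r)=\frac{\vartheta(\tau,2r)}{\vartheta(\tau,r)},\qquad
\phi_{0,4}(\tau,r)=\frac{\vartheta(\tau,3r)}{\vartheta(\tau,r)},
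\end{equation}
where $r$ runs through the nonzero integral linear forms in the elliptic variables. We prove three theorems.

\begin{theorem}\label{th:main1}
The ring $\cJ_n$ is the integral closure of $\cR_n$ in its field of fractions if and only if $n\le5$. For $n\le5$ and every cone $\sigma$, the ring $\cJ_\sigma$ is finitely generated over $\ZZ$. More precisely, it is a finite module over a subring generated by finitely many monomials in $E_4,E_6,\Delta$ and the forms \eqref{eq:gens}.
\end{theorem}

In nonnegative weight there is no restriction on the rank. The role of the rank one lattice is then taken by the lattices that have a perfect Delaunay polytope (see \S\ref{sec:pre}). We call $M\neq0$ a \emph{perfect Delaunay index} if $\ZZ^n/\ker M$ is such a lattice. Up to scaling, the only ones of rank at most six are $\ZZ$ and the root lattice $\mathsf E_6$.

\begin{theorem}\label{th:main2}
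Let $n$ be arbitrary.
\begin{itemize}
\item[(i)] For every index $M$, the rings $\bigoplus_{m\ge0}J^{\ZZ}_{0,mM}$ and $\bigoplus_{k,m\ge0}J^{\ZZ}_{k,mM}$ are finitely generated over $\ZZ$.
\item[(ii)] Every form of nonnegative weight in $\cJ_n$ is integral over the ring generated by $E_4,E_6,\Delta$ and the weight zero forms of perfect Delaunay index. No ray of perfect Delaunay indices can be omitted.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:main3}
Let $M$ be an index of rank at most five. Write $M$ as a sum $r_1^2+\dots+r_s^2$ of squares of nonzero integral linear forms, with $s$ as large as possible. Then the minimal weight of a nonzero weak Jacobi form of index $M$ is $-s$, and it is attained by the theta block $\prod_j\vartheta(\tau,r_j)/\eta^3(\tau)$. In rank six the minimal weight need not be attained by such a product.
\end{theorem}

The closest earlier work is that of Wang and Williams \cite{WW}. They take $n=2$ and the cone spanned by $z_1^2$, $z_2^2$, $(z_1+z_2)^2$, and show that $\cJ_\sigma\otimes\CC$ is finitely generated and that its even subring consists of polynomials in forms of rank one. They also find the minimal weight in rank two. Theorem \ref{th:main1} replaces $\CC$ by $\ZZ$, allows any cone, and gives the exact range of ranks in which rank one forms suffice up to integral closure. Over $\ZZ$, the rank one case is due to Gritsenko \cite{G} in weight zero and to Gritsenko and Wang \cite{GW} in all weights. The weight zero ring is of particular interest, as it receives elliptic genera and provides inputs for Borcherds products. Over $\CC$, Weyl invariant forms for root lattices other than $\mathsf E_8$ were described by Wirthm\"uller \cite{Wi}. Unlike these papers, ours determines generators only up to integral closure. We do not decide finite generation over $\ZZ$ in rank at least six when negative weights are included.

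In \S\ref{sec:pre} we interpret weak Jacobi forms as sections of line bundles over $\ZZ$, and in \S\ref{sec:val} we compute their valuations. In \S\ref{sec:rankone} we show that each cone requires only finitely many of the forms \eqref{eq:gens}. Theorem \ref{th:main2} is proved in \S\ref{sec:nonneg}. The case $n\le5$ of Theorem \ref{th:main1} is proved in \S\ref{sec:full}, independently of \S\ref{sec:nonneg}. Finally, \S\ref{sec:weight} contains the proof of Theorem \ref{th:main3} and the counterexample in rank six.

\section{Preliminaries}\label{sec:pre}

Let $\Lambda$ be the group of integral linear forms in $\zz=(z_1,\dots,z_n)$. We identify an integral symmetric matrix $M$ with the form $M[\zz]=\zz^TM\zz$. These matrices form a group $\mathcal S_n$ of rank $N=n(n+1)/2$, and the squares of the elements of $S_0=\{z_i\}\cup\{z_i+z_j: i<j\}$ are a basis. For a quadratic form $B$ on $\Lambda$, let $\langle B,\cdot\rangle$ be the linear function on $\mathcal S_n$ with $\langle B,r^2\rangle=B(r)$.

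A \emph{weak Jacobi form} of weight $k$ and index $M$ is a holomorphic function on $\mathbb H\times\CC^n$ with
\begin{align*}
f\Big(\frac{a\tau+b}{c\tau+d},\frac{\zz}{c\tau+d}\Big)&=(c\tau+d)^k e^{\pi i cM[\zz]/(c\tau+d)}f(\tau,\zz),\\
f(\tau,\zz+\lambda\tau+\mu)&=(-1)^{M[\lambda]+M[\mu]}e^{-\pi i\tau M[\lambda]-2\pi i\lambda^TM\zz}f(\tau,\zz)
\end{align*}
for all matrices in $\mathrm{SL}_2(\ZZ)$ and all $\lambda,\mu\in\ZZ^n$, and with an expansion
$$f=\sum_{j\ge0}\ \sum_{\ell\in\frac12\Lambda}c(j,\ell)q^j\zeta^\ell,\qquad q=e^{2\pi i\tau},\quad \zeta^\ell=e^{2\pi i\ell(\zz)}.$$
Forms of different degrees $(k,M)$ are linearly independent. If $M$ is singular, then $f$ depends on fewer variables after a unimodular substitution. We have $\cJ_0=\ZZ[E_4,E_6,\Delta]$.

Let $\mathcal E$ be the set of real polynomials of degree at most two that are nonnegative on $\ZZ^n$. The second transformation law shows that
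\begin{equation}\label{eq:support}
c(j,\ell)\ne0\quad\Longrightarrow\quad \tfrac12M[\,\cdot\,]+\ell+j\in\mathcal E .
\end{equation}
Suppose that $\delta\in\mathcal E$ has positive-definite quadratic part and that its zeros in $\ZZ^n$ span $\RR^n$ affinely. These zeros are the vertices of a \emph{Delaunay polytope}. The polytope and $\delta$ are called \emph{perfect} if every polynomial of degree at most two that vanishes at the vertices is a multiple of $\delta$. We use two known results.
\begin{itemize}
\item[(D1)] Every extreme ray of $\mathcal E$ is spanned by a constant, by the square of an affine function, or by the pullback of a perfect polynomial on a quotient lattice of $\ZZ^n$ \cite[Theorem 2.1]{Er}.
\item[(D2)] The only perfect Delaunay polytopes of dimension between one and six are the segment and the Schl\"afli polytope in $\mathsf E_6$, which has $27$ vertices \cite{Er,DD}. (The six-dimensional case is computer-assisted. See \cite{Du} for dimension seven.)
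\end{itemize}

We normalize $\vartheta(\tau,r)=q^{1/8}\sum_{j\in\ZZ}(-1)^jq^{j(j+1)/2}\zeta^{(j+1/2)r}$. For $0\ne r\in\Lambda$ put
$$W_r=\phi_{-1,1/2}(\tau,r),\qquad x_r=(2\pi i)^{-2}\wp(\tau,r),\qquad y_r=(2\pi i)^{-3}\wp'(\tau,r).$$
The forms \eqref{eq:gens}, which we call the \emph{generators at $r$}, are $W_r$, $W_{2r}/W_r$ and $W_{3r}/W_r$. Their indices are $r^2$, $3r^2$ and $8r^2$, and they have integer coefficients by the triple product formula. The map $r\mapsto P_r=(x_r,y_r)$ is an injective homomorphism to the elliptic curve
$$E:\quad y^2=4x^3-\tfrac1{12}E_4x+\tfrac1{216}E_6$$
of discriminant $\Delta$. The $W_r$ form an elliptic net in the sense of Stange \cite{St}, and the classical addition formulas read
\begin{equation}\label{eq:add}
W_{r+s}W_{r-s}=W_r^2W_s^2(x_s-x_r),\qquad W_{2r}=-W_r^4y_r .
\end{equation}
Let $K^0=\QQ(E_4,E_6,x_{z_i},y_{z_i}:1\le i\le n)$ and $K=K^0(W_r:r\in S_0)$. The field $K$ has transcendence degree $N+n+2$.

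\begin{lemma}\label{lem:field}
Both $\cR_n$ and $\cJ_n$ have field of fractions $K$, and $\cJ_n$ is integrally closed. The group $J_{k,M}^{\ZZ}$ spans the complex space of weak Jacobi forms of weight $k$ and index $M$.
\end{lemma}

\begin{proof}
Multiplication by a suitable product $\Pi$ of forms $W_{z_i}$ and $W_{z_i\pm z_j}$ makes the index diagonal with even entries. By \cite[Theorem 2.4]{WW} and \cite[Theorem 9.4]{EZ}, every weak Jacobi form of such an index is a complex polynomial in $E_4,E_6$ and the forms
$$\phi_{-2,1}=W_r^2,\qquad \phi_{0,1}=12W_r^2x_r,\qquad \phi_{-1,2}=-W_r^4y_r,\qquad r\in\{z_1,\dots,z_n\}.$$
These have integer coefficients, so for $f\in J_{k,M}^{\ZZ}$ the polynomial representing $f\Pi$ can be chosen rational. With \eqref{eq:add} this gives $\cJ_n\subseteq K$. Divisibility by $\Pi$ is a system of rational linear conditions on Fourier coefficients, and division by $\Pi$ preserves integer coefficients. This proves the last assertion.

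Up to sign, $W_{2r}/W_r^4$ and $W_{3r}/W_r^9$ are the second and third division polynomials at $P_r$. As functions on $E$ these have the coprime degrees $3$ and $8$, so they generate its function field. Hence $\cR_n$ has field of fractions $K$.

The integral closure of $\cJ_n$ is graded. Its homogeneous elements are holomorphic, satisfy the transformation laws, and have expansions in $\ZZ[\zeta^\ell:\ell\in\frac12\Lambda][[q]]$ because this ring is normal. So they lie in $\cJ_n$.
\end{proof}

In particular, our finiteness results imply their analogues over $\CC$.

Let $G$ be the smooth locus of the universal Weierstrass cubic
$$Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6$$
over $\ZZ[a_1,a_2,a_3,a_4,a_6]$. It is a smooth group scheme with geometrically integral fibres, so the fibre power $G^n$ is regular and integral. Let $D_r$ be the preimage of the zero section under $r:G^n\to G$. We embed $K^0$ in the function field of $G^n$ by $E_4=c_4$, $E_6=-c_6$, $x=X+b_2/12$, $y=2Y+a_1X+a_3$. The next statement is a $q$-expansion principle; compare \cite{Kr,BM}.

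\begin{proposition}\label{prop:regular}
Let $f\in J^{\ZZ}_{k,M}$ and write $M=\sum_{r\in S_0}m_rr^2$. Then $F=f/\prod W_r^{m_r}\in K^0$ is a global section of $\mathcal O(\sum m_rD_r)$ on $G^n$.
\end{proposition}

\begin{proof}
It suffices to check this at each prime divisor. On the locus $\Delta\ne0$ of $G^n(\CC)$ it holds because $f$ is holomorphic and $W_r$ is a local equation for $D_r$. The remaining prime divisors are $\Delta=0$ and the fibres over the primes $p$.

The Tate curve and its points with parameters $\zeta^{z_1},\dots,\zeta^{z_n}$ define a point of $G^n$ over
$$A=\ZZ[\zeta^{\pm r},(1-\zeta^r)^{-1}:r\in S_0][[q]].$$
Applying the general change of Weierstrass coordinates gives a morphism
$$\operatorname{Spec}A[u^{\pm1},u_1,u_2,u_3]\longrightarrow G^n,$$
where $u$ is the scaling parameter. It sends the generic point of $q=0$ to that of $\Delta=0$, since all nodal cubics are geometrically isomorphic. It sends the generic point of $p=0$ to that of $G^n_{\FF_p}$, since the $j$-invariant is nonconstant modulo $p$ and the $X$-coordinates, which are $\zeta^{z_i}/(1-\zeta^{z_i})^2$ modulo $q$, are algebraically independent over $\FF_p((q))$. The pullback of $F$ is a power of $u$ times its Fourier expansion, which lies in $A$. So $F$ has no pole along these divisors.
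\end{proof}

\section{Valuations of weak Jacobi forms}\label{sec:val}

A \emph{valuation} will mean a discrete or trivial valuation $w$ of $K$. It need not be trivial on $\QQ$. Recall that the integral closure in $K$ of a finitely generated subring $A$ is finite over $A$, and that it is the intersection of the rings of the valuations that are nonnegative on $A$. Residues are denoted by a bar, and their transcendence degree is taken over the prime field.

Fix $w$. Over a finite extension $\hat K$ of the completion, $E$ has good or split multiplicative reduction. Choose a minimal Weierstrass equation, which in the second case we take to be Tate's equation. Let $u\in\hat K^\times$ be the scaling factor, so that $x=u^2(X+b_2/12)$, $y=u^3(2Y+a_1X+a_3)$ and $\Delta=u^{12}\Delta_{\min}$. Put
$$t=w(u)=\min\Big(\frac{w(E_4)}4,\frac{w(\Delta)}{12}\Big),\qquad v=w(\Delta_{\min}),\qquad \iota(r)=\max\big(0,-\tfrac12w(X(P_r))\big),$$
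with $\iota(0)=\infty$. The number $\iota(r)$ is the intersection multiplicity of $P_r$ with the zero section, and each set $\{r:\iota(r)\ge c\}$ is a subgroup of $\Lambda$.

If $v>0$, let $q\in\hat K$ denote the Tate parameter. Enlarging $\hat K$, choose a homomorphism $\ell\mapsto\zeta^\ell$ from $\frac12\Lambda$ to $\hat K^\times$ such that $\zeta^r$ uniformizes $P_r$, and define $\alpha\in\QQ^n$ by $w(\zeta^\ell)=v\,\ell(\alpha)$. If $v=0$, put $\alpha=0$. With braces denoting fractional parts, set
$$g(r)=\frac v2\{r(\alpha)\}\big(1-\{r(\alpha)\}\big),\qquad e(r)=\max(0,t-\iota(r)),\qquad h=g+e.$$
These functions are even and nonnegative. The point $P_r$ has nonsingular reduction on the minimal model exactly when $g(r)=0$. In particular, $\iota(r)>0$ implies $g(r)=0$.

\begin{lemma}\label{lem:ineq}
The functions $g$ and $h$ are subadditive. Moreover:
\begin{itemize}
\item[(i)] If $e(r_0)\le e(r_1)$, then $h(r_0+r_1)\le g(r_0)+h(r_1)$.
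\item[(ii)] If $r_0+r_1+r_2+r_3=0$ and $e(r_0)\le e(r_j)$ for all $j$, then
$$\sum_{j=1}^3h(r_0+r_j)\le g(r_0)+\sum_{j=1}^3h(r_j).$$
\end{itemize}
\end{lemma}

\begin{proof}
Since $e(r+s)\le\max(e(r),e(s))$, it suffices to prove the corresponding inequalities for $\gamma(a)=\{a\}(1-\{a\})$. Take representatives $a_j\in[0,1]$. We are free to replace all $a_j$ by $1-a_j$. For subadditivity we may thus assume $a_0+a_1\le1$, and then $\gamma(a_0)+\gamma(a_1)-\gamma(a_0+a_1)=2a_0a_1\ge0$.

For (ii) we need $\sum_{j=1}^3\gamma(a_0+a_j)\le\sum_{j=0}^3\gamma(a_j)$, and we may assume $\sum a_j\in\{0,1,2\}$. If this sum is $0$ or $1$, both sides equal $2\sum_{i<j}a_ia_j$. If it is $2$, put $b_j=a_0+a_j-1$. Then $\gamma(a_0+a_j)=|b_j|-b_j^2$ and $\sum_{j=1}^3 b_j^2=\sum_{j=0}^3(a_j-\frac12)^2$, so the right side minus the left side is $1-\sum|b_j|$. This is nonnegative, because each of the numbers $\pm b_1\pm b_2\pm b_3$ has the form $\pm(2a_j-1)$.
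\end{proof}

The comparison of elliptic nets with N\'eron functions in the next lemma is also used in \cite{ABY}.

\begin{lemma}\label{lem:B}
There is a quadratic form $B:\Lambda\to\QQ$ such that, for $r\ne0$ and $j=2,3$,
\begin{align}
w(W_r)&=B(r)-g(r)-t+\iota(r),\label{eq:W}\\
w(W_{jr}/W_r)&\ge(j^2-1)B(r)-(j-1)g(r).\label{eq:Wj}
\end{align}
If $g(r)=0$, equality holds in \eqref{eq:Wj} for at least one $j$. A generator at $r$ of index $cr^2$ has valuation at least $c(B(r)-h(r))$, and if $t\ge0$ then one of the three generators attains this bound.
\end{lemma}

\begin{proof}
The N\'eron function $\hat\lambda$ of $E$ satisfies $\hat\lambda(P_r)=v/12-g(r)+\iota(r)$ and
\begin{align*}
\hat\lambda(P_{r+s})+\hat\lambda(P_{r-s})&=2\hat\lambda(P_r)+2\hat\lambda(P_s)+w(x_r-x_s)-w(\Delta)/6,\\
\hat\lambda(P_{2r})&=4\hat\lambda(P_r)+w(y_r)-w(\Delta)/4;
\end{align*}
see \cite[Chapter III]{La} or \cite[Chapter VI]{Si}. By \eqref{eq:add}, the even function $B(r)=w(W_r)-\hat\lambda(P_r)+w(\Delta)/12$, with $B(0)=0$, satisfies the parallelogram law. Since $w(\Delta)=12t+v$, this proves \eqref{eq:W}.

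Now \eqref{eq:Wj} follows from $g(jr)\le jg(r)$ and $\iota(jr)\ge\iota(r)$, and the equality statement from $\iota(r)=\min(\iota(2r),\iota(3r))$. The last bound is immediate. For $t\ge0$ it is attained by $W_r$ if $\iota(r)\le t$. Otherwise $g(r)=h(r)=0$, and it is attained by some $W_{jr}/W_r$.
\end{proof}

For $t\ge0$, the \emph{scaled model} is the equation with coefficients $u^ja_j$, where the $a_j$ belong to the minimal model. It has $c_4=E_4$ and $c_6=-E_6$. For $t>0$ its reduction is $Y^2=X^3$, and $P_r$ reduces to the cusp exactly when $\iota(r)<t$.

\begin{lemma}\label{lem:smooth}
\begin{itemize}
\item[(i)] If $v=0$, then $w(f)\ge kt+\langle B,M\rangle$ for all $f\in J^{\ZZ}_{k,M}$.
\item[(ii)] Suppose that $t\ge0$ and that $B=h=0$ on a primitive sublattice $\Lambda_0$ of rank $m$. Then $w\ge0$ on the forms in $\cJ_n$ that depend only on the variables in $\Lambda_0$. If $t>0$, their residues have transcendence degree at most $\binom{m+1}2+m$.
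\end{itemize}
\end{lemma}

\begin{proof}
(i) The minimal model gives a point of $G^n$ over the valuation ring. The function $F$ of Proposition \ref{prop:regular} has weight $k+\sum m_r$, so $w(F)\ge(k+\sum m_r)t-\sum m_r\iota(r)$. Now use \eqref{eq:W}.

(ii) Choose coordinates in which $\Lambda_0$ is spanned by $z_1,\dots,z_m$. Since $h=0$ on $\Lambda_0$, the scaled model gives a point of $G^m$ over the valuation ring. Let $\mathfrak x$ be the image of the closed point, and let $\varepsilon_r$ be a local equation of $D_r$ at $\mathfrak x$. Then $w(\varepsilon_r)=\iota(r)-t=w(W_r)$. In the product
$$f=\Big(F\prod\varepsilon_r^{m_r}\Big)\prod(W_r/\varepsilon_r)^{m_r}$$
the first factor is regular at $\mathfrak x$, and the others are powers of $\binom{m+1}2$ fixed units. If $t>0$, then $\mathfrak x$ lies in the $m$-dimensional fibre over $a_1=\dots=a_6=0$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:tate}
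If $v>0$, there is a homomorphism $U:\mathcal S_n\to\hat K^\times$ with $w(U(M))=\langle B,M\rangle+\frac v2M[\alpha]$ such that every $f\in J^{\ZZ}_{k,M}$ is given in $\hat K$ by the convergent series
$$f=u^kU(M)\sum c(j,\ell)q^j\zeta^\ell .$$
\end{lemma}

\begin{proof}
The series converges because $j$ grows at least quadratically with $\ell$ on its support. Define $U(r^2)$ for $r\in S_0$ by requiring the formula for $W_r$. By Tate's uniformization it then holds for $E_4$, $E_6$, $12W_r^2x_r$ and $W_r^3y_r$, $r\in S_0$. By Lemma \ref{lem:field}, every $f$ is a quotient of homogeneous polynomials in these forms, so the formula holds in general. By the triple product formula, the series of $W_r$ has valuation $-\frac v2r(\alpha)^2-g(r)+\iota(r)$. Comparison with \eqref{eq:W} gives $w(U(r^2))$.
\end{proof}

\section{The ring generated by forms of rank one}\label{sec:rankone}

In this section $n$ is arbitrary.

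\begin{lemma}\label{lem:S}
For every cone $\sigma$ there is a finite set $S\subset\Lambda\setminus\{0\}$ with the following property. Let $h:\Lambda\to\RR_{\ge0}$ be even and subadditive, and let $M=\sum_{r\ne0}c_rr^2\in\sigma$ be a finite sum with $c_r\ge0$. Then $M=\sum_{r\in S}c'_rr^2$ with real numbers $c'_r\ge0$ such that $\sum c'_rh(r)\ge\sum c_rh(r)$.
\end{lemma}

\begin{proof}
Every $r$ with $c_r>0$ vanishes on $\ker M$. Only finitely many kernels occur in $\sigma$, and they are rational. So we may assume that $M$ is positive-definite.

For $\epsilon>0$, consider the real quadratic forms $C$ with $C(r)\ge h(r)+\epsilon$ for all $r\ne0$. Such forms exist since $h$ grows at most linearly, and they are positive-definite by Minkowski's theorem. Choose one that minimizes $\langle C,M\rangle$, and let $T$ be the set of $r$ for which equality holds. Near $C$ all but finitely many of the inequalities are automatic. Farkas' lemma therefore gives $M=\sum_{r\in T}c'_rr^2$ with $c_r'\ge0$, and
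\begin{equation}\label{eq:lp}
\sum c_rh(r)\le\langle C,M\rangle=\sum_{r\in T}c'_r(h(r)+\epsilon).
\end{equation}

If $r\in T$ is a sum of nonzero vectors $a,b$, then $C(r)<C(a)+C(b)$, that is, $C(r)<C(a-b)$. So $\pm r$ are the only shortest vectors of $r+2\Lambda$, and $r/2$ lies in the Voronoi cell of $C$. This cell has volume one, so any $n$ elements of $T$ have determinant at most $n!$ in absolute value. As $T$ has rank $n$, there are only finitely many possibilities for $T$ up to $\mathrm{GL}_n(\ZZ)$, independently of $h,M,\epsilon$.

By reduction theory \cite[Chapter II, \S4]{AMRT}, for two cones $\sigma,\sigma'$ there are only finitely many $\gamma\in\mathrm{GL}_n(\ZZ)$ such that $\gamma\sigma'\cap\sigma$ contains a positive-definite matrix. Hence all the sets $T$ lie in one finite set $S$. The nonnegative representations of $M$ supported on $S$ form a compact set, so we can let $\epsilon\to0$ in \eqref{eq:lp}.
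\end{proof}

\begin{proposition}\label{prop:finite}
For every cone $\sigma$, the ring $\cR_\sigma=\cR_n\cap\cJ_\sigma$ is integral over a subring generated by finitely many monomials in the generators of $\cR_n$. In particular, its integral closure in $K$ is finite over that subring.
\end{proposition}

\begin{proof}
Let $A$ be generated by $E_4,E_6,\Delta$ and the generators at the vectors of $S$, and let $w\ge0$ on $A$. Then $t\ge0$, and $B\ge h$ on $S$ by Lemma \ref{lem:B}. By Lemmas \ref{lem:B} and \ref{lem:S}, a monomial of index $\sum c_rr^2\in\sigma$ has valuation at least
$$\sum c_r(B(r)-h(r))\ge\sum_{r\in S}c_r'(B(r)-h(r))\ge0.$$
It is therefore integral over $A$. Taking homogeneous components, it is integral over $A\cap\cJ_\sigma$. This ring is generated by finitely many monomials by Gordan's lemma.
\end{proof}

\section{Weak Jacobi forms of nonnegative weight}\label{sec:nonneg}

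The rank $n$ is still arbitrary. For an index $M$ and a valuation $w$, put
$$\mu_M(w)=\langle B,M\rangle+v\cdot\min\{\delta(\alpha):\ \delta\in\mathcal E\text{ has quadratic part }M/2\}.$$
We have $\mu_{mM}=m\mu_M$. By \eqref{eq:support} and Lemmas \ref{lem:smooth}(i) and \ref{lem:tate},
\begin{equation}\label{eq:lower}
w(f)\ge kt+\mu_M(w)\qquad\text{for all }f\in J_{k,M}^{\ZZ}.
\end{equation}
We will show that forms of weight zero attain this bound.

Let $M$ be positive-definite. For $\beta\in\RR^n$ put
$$\delta_\beta(\xi)=\tfrac12M[\xi+\beta]-\min_{\lambda\in\ZZ^n}\tfrac12M[\lambda+\beta].$$
The polynomials in the definition of $\mu_M$ are the $\delta_\beta+c$ with $c\ge0$. The function $\beta\mapsto\delta_\beta(\alpha)$ is convex and piecewise linear, it tends to infinity, and its domains of linearity are the Voronoi cells of $M$. Its minimum is therefore attained exactly on one face of the Voronoi tiling. This is the geometry that underlies the degenerations of \cite{AN}.

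If $M\in2\mathcal S_n$, every form of even weight and index $M$ in $\cJ_n$ is a $\ZZ[[q]]$-linear combination of the series
$$\Theta_\beta=\sum_{\beta'\in(\beta+\ZZ^n)\cup(-\beta+\ZZ^n)}q^{\delta_{\beta'}(0)}\zeta^{M\beta'},\qquad\beta\in M^{-1}\ZZ^n.$$

\begin{lemma}\label{lem:q0}
Let $M\in2\mathcal S_n$ be positive-definite. For each $\beta\in M^{-1}\ZZ^n$ and all large $k$, there is $f_\beta\in J_{12k,M}^{\ZZ}$ with $f_\beta\equiv\Theta_\beta \bmod q$.
\end{lemma}

\begin{proof}
Let $s=\Delta/E_6^2$. The ring $R=\ZZ[[q]]=\ZZ[[s]]$ is factorial and flat over $\ZZ[s]$. The cubic
$$Y^2+XY=X^3-36sX-s$$
has $c_4=-c_6=E_4^3/E_6^2$. Since $E_4\equiv E_6\equiv1\bmod 24$, it is isomorphic over $R$ to the Tate curve, with scaling factor $\sqrt{E_4/E_6}\in1+2R$. Pull $G^n$ back to $\ZZ[s]$ by means of this cubic. Let $H_0$ and $H$ be the modules of sections of $\mathcal O(\sum m_rD_r)$ over $\ZZ[s]$ and over $R$ that are invariant under $-1$. By flat base change, $H=H_0\otimes R=H_0+qH$.

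The completion of $G_R$ along $q=0$ is that of $\mathbb G_m$. Completing and multiplying by $\prod W_r^{m_r}$ embeds $H$ in $\ZZ[\zeta^r:r\in\Lambda][[q]]$. This map remains injective modulo every prime element $\pi$ of $R$, by Krull's intersection theorem on the integral scheme $G^n_{R/\pi}$. Hence a series lies in $H$ as soon as a nonzero $R$-multiple of it does.

By Proposition \ref{prop:regular}, $H$ contains all forms of even weight and index $M$ in $\cJ_n$. The $q^0$-terms of these forms span the same $\QQ$-vector space as those of the $\Theta_\beta$, by Lemma \ref{lem:field} and the corresponding fact over $\CC$ \cite[proof of Proposition 2.2]{WW}. By Cramer's rule a nonzero $R$-multiple of $\Theta_\beta$ lies in $H$. Thus $\Theta_\beta\in H$, and $\Theta_\beta$ is congruent modulo $q$ to an element of $H_0$. That element is a meromorphic Jacobi form of even weight and index $M$, with poles at most along $E_4E_6=0$. Multiply it by a suitable monomial in $E_4$ and $E_6$.
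\end{proof}

The next lemma is the Zariski--Fujita theorem \cite{Fu}. We need it over $\ZZ$, so we include the Koszul complex argument, which follows Ein \cite{Ein}.

\begin{lemma}\label{lem:ZF}
Let $\cL$ be a line bundle on a projective $\ZZ$-scheme $Y$, and let $Z$ be the zero scheme of sections $\varphi_1,\dots,\varphi_s$. If $\cL|_Z$ is ample, then some positive power of $\cL$ is globally generated.
\end{lemma}

\begin{proof}
For a coherent sheaf $\mathcal F$, the polynomial ring $A$ over $\ZZ$ in $s$ variables acts through the $\varphi_j$ on $H^i_*(\mathcal F)=\bigoplus_{m\ge0}H^i(\mathcal F\otimes\cL^m)$. We show by descending induction that this module is finitely generated for $i\ge1$. The Koszul complex of the $\varphi_j$ on $\mathcal F\otimes\cL^m$ lies in degrees $\le0$, and its cohomology sheaves live on $Z$. By Serre vanishing it has no hypercohomology in positive degrees for large $m$. In the spectral sequence
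$$E_2^{-j,i}=\operatorname{Tor}_j^A(H_*^i(\mathcal F),\ZZ)_m,$$
the term in position $(0,i)$ has no outgoing differentials and receives them only from higher rows. Those rows vanish for large $m$ by induction. So $H^i_*(\mathcal F)\otimes_A\ZZ$ vanishes in large degrees, as required.

For a closed point $y\in Z$, the cokernels of the maps $H^0(\cL^m)\to\cL^m|_y$ form a submodule of $H_*^1(\mathfrak m_y)$ that is killed by every $\varphi_j$. It is finitely generated, so it vanishes in large degrees. The lemma follows by quasi-compactness.
\end{proof}

\begin{proposition}\label{prop:zero}
For every index $M$ there are $m\geq1$ and finitely many $\psi_j\in J^{\ZZ}_{0,mM}$ such that $\min_jw(\psi_j)=m\mu_M(w)$ for all valuations $w$.
\end{proposition}

\begin{proof}
Passing to fewer variables, we assume that $M$ is positive-definite. After replacing $M$ by a multiple, we have $M=24\sum c_rr^2$ with integers $c_r\ge0$, and $M\beta\in\ZZ^n$ whenever $\beta$ is the barycentre of the vertices of a Voronoi face. Let $\varphi_j\in J^{\ZZ}_{0,M}$ be the products obtained by choosing one of $\phi_{0,3/2}(\tau,r)^{8c_r}$ and $\phi_{0,4}(\tau,r)^{3c_r}$ for each $r$. Fix a large $k$. Let $F_0,\dots,F_l$ be the forms $E_4^{3k}\varphi_j$ and $\Delta^k\varphi_j$, together with the forms $f_\beta$ of Lemma \ref{lem:q0} for the barycentres $\beta$ modulo $\ZZ^n$. We claim that
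\begin{equation}\label{eq:tight}
\min_iw(F_i)=12kt+\mu_M(w).
\end{equation}
One inequality is \eqref{eq:lower}. If $v=0$, then $\min_j w(\varphi_j)=\mu_M(w)$ by Lemma \ref{lem:B}, which gives the other. If $v>0$, let $V$ be the face on which $\beta\mapsto\delta_\beta(\alpha)$ is minimal, and let $\beta$ be its barycentre. Every point of $\pm\beta+\ZZ^n$ is the barycentre of a face of the same dimension as $V$, so only $\beta$ lies in $V$. Hence $U(M)\Theta_\beta$ has exactly one term of the minimal valuation $\mu_M(w)$. Since $f_\beta-\Theta_\beta$ is a combination of the $\Theta_{\beta'}$ with coefficients in $q\ZZ[[q]]$, Lemma \ref{lem:tate} gives $w(f_\beta)=12kt+\mu_M(w)$.

Let $Y\subseteq\mathbb P^1_\ZZ\times\mathbb P^l_\ZZ$ be the closure of the image of the $K$-point $((E_4^3:\Delta),(F_0:\dots:F_l))$. Regard $\cL=\mathcal O_Y(-k,1)$ as the subsheaf of $K$ generated on the standard charts by the elements $F_i/E_4^{3k}$ and $F_i/\Delta^k$. Every point of $Y$ is the centre of a valuation $w$, and by \eqref{eq:tight} a local generator of $\cL$ there has valuation $\mu_M(w)$.

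The $\varphi_j$ are global sections of $\cL$. They have no common zero where $\Delta\ne0$, because $v=0$ there. On the fibre $\Delta=0$ the bundle $\cL$ is ample. By Lemma \ref{lem:ZF}, some $\cL^m$ is generated by global sections $\psi_j$. These are elements of $K$ of weight zero and index $mM$ with $\min_j w(\psi_j)=m\mu_M(w)$ for all $w$.

By \eqref{eq:tight}, both $\Delta^{km}\psi_j$ and $E_4^{3km}\psi_j$ are integral over $\ZZ[F_0,\dots,F_l]$, so they lie in $\cJ_n$. The first shows that $\psi_j$ is holomorphic. The second shows that it is weak and has integer coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
(i) If $w\ge0$ on $\ZZ[\psi_j]$, then $\mu_M(w)\ge0$. If $w$ is also nonnegative on $E_4$ and $\Delta$, then $t\ge0$. By \eqref{eq:lower}, the two rings are integral, and hence finite, over $\ZZ[\psi_j]$ and $\ZZ[E_4,\Delta,\psi_j]$ respectively.

(ii) Let $w$ be nonnegative on the stated subring. Then $t\ge0$, and $\mu_{M'}(w)\ge0$ for every perfect Delaunay index $M'$ by Proposition \ref{prop:zero}. By \eqref{eq:lower} it suffices to prove $\mu_M(w)\ge0$, and we may assume $M$ positive-definite. The minimum defining $\mu_M(w)$ is attained by $\delta_\beta$ for a Voronoi vertex $\beta$, and the zeros of $\delta_\beta$ in $\ZZ^n$ span affinely. Write $\delta_\beta$ as a sum of elements on extreme rays of the closed pointed cone $\mathcal E$. Each summand vanishes at those zeros, so by (D1) it is the pullback of a perfect polynomial. This gives $M=\sum c_jM_j$ with perfect Delaunay indices $M_j$ and $c_j>0$, and $\mu_M(w)\ge\sum c_j\mu_{M_j}(w)\ge0$. There are finitely many vertices modulo $\ZZ^n$, so only a finitely generated subring was used, and integrality follows.

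Conversely, let $\delta_\beta$ be perfect for an index $M$, pulled back to $\ZZ^n$ if $M$ is singular. It spans an extreme ray of $\mathcal E$. Hence the map that retains only those Fourier terms whose polynomial \eqref{eq:support} lies on this ray is a homomorphism of graded rings. It kills every form whose index is not a multiple of $M$. After scaling $M$, it does not kill the form $f_\beta$ of Lemma \ref{lem:q0}. So $f_\beta$ satisfies no homogeneous monic equation over the ring generated by modular forms and by forms with index off the ray of $M$.
\end{proof}

\section{The full ring in rank at most five}\label{sec:full}

A form that is not integral over $\cR_n$ would have a pole along a divisor of a suitable normalization. The lemmas of this section show that every possible polar locus is too small to be a divisor. The first one is combinatorial.

\begin{lemma}\label{lem:comb}
Let $d\le5$ and let $T=-T\subset\ZZ^d\setminus2\ZZ^d$ satisfy:
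\begin{itemize}
\item[(a)] elements of $T$ that are congruent modulo $2$ agree up to sign;
\item[(b)] if $a,b,c\in T$ and $a+b+c\in2\ZZ^d$, then $a\pm b\pm c=0$ for some choice of signs.
\end{itemize}
Then either $|T|/2\le\binom{d+1}2+d$, or $d=5$, $|T|/2=21$, and $T$ contains four linearly independent vectors with sum in $2\ZZ^5$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\FF_2^d\setminus\{0\}$ be the image of $T$, so that $|\Sigma|=|T|/2$.

\smallskip
(i) \emph{A parity condition.} Call $a,b\in T$ adjacent if the class of $a+b$ lies in $\Sigma$. By (a) and (b), there is then a unique sign $\epsilon(a,b)$ with $a-\epsilon(a,b)b\in T$. For pairwise adjacent $a,b,c$, the product $\epsilon(a,b)\epsilon(b,c)\epsilon(c,a)$ depends only on their classes. It equals $-1$ if and only if $a+b+c\equiv0\bmod2$. Indeed, if it is $-1$, we can change signs so that $a+b,b+c,c+a\in T$, and (b) applied to these vectors forces $a+b+c=0$. Conversely, if $a+b+c\equiv0$, we can arrange $a+b+c=0$, and then all three signs are $-1$.

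Consequently, if a set of triangles of adjacent elements of $\Sigma$ covers each of its edges twice, then an even number of these triangles have sum zero. The tetrahedron with vertices $a,b,a+b,c$, for independent $a,b,c\in\FF_2^d$, has exactly one such face. So $\Sigma\cup\{0\}$ contains no three-dimensional subspace. This proves the lemma for $d\le4$, where the required bounds are $2,5,9,14$. From now on let $d=5$ and $|\Sigma|\ge21$.

\smallskip
(ii) \emph{The set $\Sigma$ meets every three-dimensional subspace $V$.} Otherwise it contains all but at most three of the $24$ points outside $V$. Choose a basis $v_1,v_2,v_3$ of $V$ and representatives $a_1,a_2,a_3$ of the nonzero cosets with $a_1+a_2+a_3=0$. The octahedron with opposite vertices $a_i,a_i+v_i$ has exactly one face with sum zero. Its vertices and the sums along its edges lie outside $V$ and avoid the nine points
$$a_i+v_i+v_j,\qquad a_i+v_1+v_2+v_3\qquad(1\le i,j\le3,\ i\ne j).$$
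The stabilizer of $V$ in $\mathrm{GL}_5(\FF_2)$ has four orbits on triples of points outside $V$. A triple meets one coset, or two cosets, or three cosets with sum zero, or three cosets with nonzero sum. All four types occur among the nine points. We can therefore choose the octahedron so that its vertices and edge sums lie in $\Sigma$, contradicting (i).

\smallskip
(iii) \emph{We have $|\Sigma|=21$, and $\Sigma$ contains the complement of a hyperplane $H$ and a spanning subset of $H$.} This is a special case of \cite{GS}, and we give a direct proof. A subset of $\FF_2^4\setminus\{0\}$ with no three elements of sum zero either avoids a hyperplane or consists of five vectors that span. For if it meets every hyperplane, it contains a minimal dependent set of odd size. That set has five elements, and their ten pairwise sums are all the other nonzero vectors.

Let $Z$ be the complement of $\Sigma\cup\{0\}$. It has at most ten points and meets every three-dimensional subspace, by (i). In view of (ii), $Z\cup\{0\}$ is not a subspace, so some $a\in\Sigma$ is a sum of two elements of $Z$. The image of $Z$ in $\FF_2^5/\langle a\rangle$ has at most nine points and meets every two-dimensional subspace. By the observation above, applied to its complement, it contains the seven nonzero points of a hyperplane. Let $H$ be the preimage of that hyperplane. At most three points of $Z$ lie outside $H$.

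A two-dimensional subspace of $H$ lies in four three-dimensional subspaces not contained in $H$, and these are disjoint outside $H$. It must therefore meet $Z$. By the observation and (ii), $\Sigma\cap H$ consists of five vectors spanning $H$. Thus $|Z\cap H|=10$ and $Z\subset H$.

\smallskip
(iv) Choose $a\in T$ with class outside $H$, and $b_1,b_2,b_3\in T$ with independent classes in $H$. Change signs so that $a-b_i\in T$. For $i\ne j$, the set $T$ contains a vector $a-b_i\pm b_j$ and a vector $a-b_j\pm b_i$. By (a) they are equal or opposite, and linear independence forces both to be $a-b_i-b_j$. The vectors $a$, $a-b_1-b_2$, $a-b_1-b_3$, $a-b_2-b_3$ have the required properties.
\end{proof}

For the next two lemmas, let $n\le5$ and let $w$ be a valuation that is nonnegative on $\cR_n$ and has $B\ne0$. Then $t\ge0$ and $B\ge h\ge0$ by Lemma \ref{lem:B}. Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0=\ker B$ has rank $m$ and $\Lambda_1$ has rank $d=n-m\ge1$. Since $B$ is rational, it is positive-definite on $\Lambda_1$. We have $h=0$ on $\Lambda_0$. By \eqref{eq:Wj} and $B\ge g$, the two weight zero generators at any $r\notin\Lambda_0$ have residue zero.

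\begin{lemma}\label{lem:cusp}
If $t>0$, the residues of $\cR_n$ have transcendence degree at most $N+n$.
\end{lemma}

\begin{proof}
For $r\notin\Lambda_0$ we have $B(r)>g(r)$, because either $e(r)>0$, or $\iota(r)\ge t>0$ and $g(r)=0$. By \eqref{eq:W}, such a $W_r$ is a unit if and only if $B(r)=h(r)$, and in that case $\iota(r)<t$. Both $B$ and $h$ are invariant under translation by $\Lambda_0$. So these vectors $r$ form the set $T+\Lambda_0$, where
$$T=\{r\in\Lambda_1\setminus\{0\}:B(r)=h(r)\}.$$

We check the hypotheses of Lemma \ref{lem:comb}. If $r\in T$ is a sum of nonzero vectors $a,b\in\Lambda_1$, then Lemma \ref{lem:ineq}(i) gives $B(r)<B(a)+B(b)$. So $\pm r$ are the only shortest vectors in $r+2\Lambda_1$. This proves (a) and $r\notin2\Lambda_1$. For (b), the four vectors $(\pm a\pm b\pm c)/2$ with an even number of minus signs have sum zero. Label them $r_0,\dots,r_3$ with $e(r_0)$ minimal. The sums $r_0+r_j$, $j=1,2,3$, are $a,b,c$ up to sign and order. If $r_0\neq0$, Lemma \ref{lem:ineq}(ii) gives
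$$B(a)+B(b)+B(c)<B(r_0)+B(r_1)+B(r_2)+B(r_3).$$
But the two sides are equal for every quadratic form. So $r_0=0$, which is (b).

It follows that the residues $\overline W_r$, $r\in T$, have transcendence degree at most $\binom{d+1}2+d$. Only the exceptional case of Lemma \ref{lem:comb} needs an argument. Let $r_1,\dots,r_4$ be the four vectors given there. Weierstrass' three-term identity expresses $W_{r_1}W_{r_2}W_{r_3}W_{r_4}$ as a signed sum of two products of the forms $W_{(r_1\pm r_2\pm r_3\pm r_4)/2}$. These eight vectors lie in $\Lambda_1$ and differ from all $\pm r_j$. The identity therefore reduces to a nontrivial relation among the $21$ residues, which leaves transcendence degree at most $20$.

It remains to account for $\Lambda_0$. Let $\kappa$ be the residue field of $\hat K$. Let $\kappa_0$ be the algebraic closure in $\kappa$ of the field generated by the residues of the generators at vectors of $\Lambda_0$. Its transcendence degree is at most $\binom{m+1}2+m$ by Lemma \ref{lem:smooth}(ii), and the group $\Gamma=\kappa^\times/\kappa_0^\times$ is torsion-free.

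Work on the scaled model. For $0\ne s\in\Lambda_0$, the element $X_s=W_s^2X(P_s)$ is a unit. By the formulas for the division polynomials, $(W_{2s}/W_s)^2$ and $W_{3s}/W_s$ have residues $4\overline X_s^3$ and $3\overline X_s^4$. So $\overline X_s\in\kappa_0$ in every characteristic. For $r\in T+\Lambda_0$ the point $P_r$ reduces to the cusp, and \eqref{eq:add} gives
$$\overline W_{r+s}\overline W_{r-s}=\overline W_r^{\,2}\,\overline X_s.$$
Hence, for $r\in T$, the map $\chi_r:\Lambda_0\to\Gamma$, $s\mapsto\overline W_{r+s}/\overline W_r$, satisfies $\chi_r(s'+s)\chi_r(s'-s)=\chi_r(s')^2$ and $\chi_r(0)=1$. As $\Gamma$ is torsion-free, $\chi_r$ is a homomorphism.

Suppose that $\sum n_jr_j=0$ with $r_j\in T$ and $n_j\in\ZZ$. Then
$$\Phi(z)=\prod_j\big(\vartheta(\tau,r_j+z)/\vartheta(\tau,r_j-z)\big)^{n_j}$$
is a rational function on $E$, with value $1$ at the origin and with divisor supported on the points $\pm P_{r_j}$. These points reduce to the cusp. So $\Phi$ is a unit along the smooth locus $\mathbb A^1$ of the special fibre, and its reduction is the constant $1$. Evaluating at $P_s$ gives $\prod\chi_{r_j}(s)^{2n_j}=1$. Thus $\chi_r(s)$ is linear in both $r$ and $s$, and these elements generate a subgroup of $\Gamma$ of rank at most $md$. The total transcendence degree is at most
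\[\tbinom{m+1}2+m+md+\tbinom{d+1}2+d=N+n.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:node}
If $t=0$, the residues of $\cR_n$ have transcendence degree at most $N+n$.
\end{lemma}

\begin{proof}
If $v=0$, all generators at vectors outside $\Lambda_0$ have residue zero. The residues then form a quotient of $\cR_m$, which has transcendence degree at most $\binom{m+1}2+m+2\le N+n$.

Let $v>0$. Since $g=0$ on $\Lambda_0$, we can choose the $\zeta^\ell$ so that $s(\alpha)=0$ for $s\in\Lambda_0$. For $(r,j)\in\Lambda\oplus\ZZ$ put
$$\Omega(r,j)=U(r^2)\,\zeta^{(j+1/2)r}q^{j(j+1)/2}.$$
By Lemma \ref{lem:tate}, its valuation is
$$\delta(r,j)=B(r)+\tfrac v2(j+r(\alpha))(j+r(\alpha)+1)\ge B(r)-g(r)\ge0,$$
and $\overline W_r=\bar u^{-1}\sum_j(-1)^j\overline\Omega(r,j)$. The residues of $E_4,E_6,\Delta$ are $\bar u^4,\bar u^6,0$. For $s\in\Lambda_0$, the residues of the weight zero generators at $s$ are Laurent polynomials in those of $U(s^2)$ and $\zeta^{s/2}$, so they are algebraic over $\overline\Omega(s,0)$ and $\overline\Omega(s,-1)$.

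It therefore suffices to show that the units among the $\Omega(r,j)$ generate a group of rank at most $N+n-1$. The exponent vectors $(r^2,(2j+1)r,j(j+1)/2)$ lie in a lattice of rank $N+n+1$. Linear functions on that lattice correspond to the polynomials of degree at most two in $(r,j)$ that vanish at the origin and are invariant under the reflection $(r,j)\mapsto(-r,-1-j)$. One of these is $\delta$. We need a second, independent one that vanishes at all lattice zeros of $\delta$.

The polynomial $\delta$ is pulled back from $\Lambda_1\oplus\ZZ$, where its quadratic part is positive-definite. Let $P$ be its zero set in that lattice. It contains the origin and is invariant under the reflection. If $P$ lies in an affine hyperplane $\ell=0$, then so does the centre of the reflection, and we take $\ell^2$. Otherwise $P$ is the vertex set of a Delaunay polytope of dimension $d+1$, where $2\le d+1\le6$. The number of vertices is even, so by (D2) the polytope is not perfect. Some polynomial of degree at most two, independent of $\delta$, therefore vanishes on $P$. Its anti-invariant part is affine and vanishes on $P$, so the polynomial is invariant.
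\end{proof}

\begin{theorem}\label{thm:full}
For $n\le5$, the ring $\cJ_n$ is the integral closure of $\cR_n$ in $K$. For every cone $\sigma$, the ring $\cJ_\sigma$ is finite over a subring generated by finitely many monomials in the generators of $\cR_n$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:field} and Proposition \ref{prop:finite}, it suffices to show that every $f\in J^{\ZZ}_{k,M}$ is integral over $\cR_n$. By induction on $n$ we may assume that $M$ is positive-definite. Choose a cone $\sigma$ with $M$ in its interior, and let $A$ be the integral closure of $\cR_\sigma$ in $K$. It is finitely generated by Proposition \ref{prop:finite}. Some multiple of $M$ is a sum of squares, and high powers of the corresponding theta block move any homogeneous element of $\cR_n$ into $\cR_\sigma$. So $\cR_\sigma$ has field of fractions $K$, and $A$ is graded with indices in $\sigma$.

Suppose that $f\notin A$. Since $A$ is normal, there is a prime $\mathfrak p$ of height one whose valuation $w$ has $w(f)<0$. By the dimension formula, $A/\mathfrak p$ has transcendence degree at least $N+n+1$ over its prime field.

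We claim that some homogeneous $\Psi\in A\setminus\mathfrak p$ has index in the interior of $\sigma$. Otherwise the indices of the homogeneous elements outside $\mathfrak p$, which are closed under addition, lie in one facet $\{\ell=0\}$ of $\sigma$, where $\ell\ge0$ on $\sigma$. Then $\mathfrak p$ contains the nonzero prime ideal spanned by the homogeneous elements with $\ell>0$, so it equals that ideal. Thus $w$ is a positive multiple of the valuation defined by the grading $\ell$. This is impossible, because $\ell(M)>0$.

For every homogeneous $\varphi\in\cR_n$ and large $j$, the element $\varphi\Psi^j$ is integral over $\cR_n$ and has index in $\sigma$, so it lies in $A$. Hence $w\ge0$ on $\cR_n$. The ring $A/\mathfrak p$ is algebraic over the residues of $\cR_\sigma$, so Lemmas \ref{lem:cusp} and \ref{lem:node} force $B=0$. Then $h=0$ as well, and Lemma \ref{lem:smooth}(ii) gives $w(f)\ge0$, a contradiction.
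\end{proof}

\begin{remark}
For $n=2$, each set $T$ in the proof of Lemma \ref{lem:S} is contained in $\{\pm a,\pm b,\pm(a+b)\}$ for a basis $a,b$, and the corresponding cones form the Farey tessellation. For the cone of \cite{WW} one can therefore take $S=\{z_1,z_2,z_1+z_2\}$. So the version of their ring over $\ZZ$ is the normalization of the ring generated by $E_4,E_6,\Delta$ and nine theta quotients.
\end{remark}

\section{The minimal weight}\label{sec:weight}

Let $C$ be a quadratic form on $\Lambda$ with $C(r)\ge1$ for all $r\ne0$. The degree $(k,M)$ of every generator of $\cR_n$ satisfies
\begin{equation}\label{eq:slope}
k\ge-\langle C,M\rangle .
\end{equation}
The same holds for every nonzero form that is integral over $\cR_n$, since a positive multiple of its degree is the degree of a monomial in the generators.

\begin{proposition}\label{prop:E6}
For $n\ge6$, the ring $\cJ_n$ is not integral over $\cR_n$.
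\end{proposition}

\begin{proof}
Let $\pm\gamma+\mathsf E_6$ be the two nontrivial cosets of $\mathsf E_6$ in its dual lattice. Their minimal norm is $4/3$, which is also the minimum of the dual lattice. The difference of their theta series spans the odd part of the Weil representation. It is therefore a Jacobi form of weight three, and its behaviour under $\tau\mapsto\tau+1$ shows that it has the character of $\eta^{16}$. So
$$\psi=\eta^{-16}\sum_{\ell\in\gamma+\mathsf E_6}q^{(\ell,\ell)/2}(\zeta^\ell-\zeta^{-\ell})$$
is a nonzero weak Jacobi form of weight $-5$ and index $\mathsf E_6$ with integer coefficients. It is one of Wirthm\"uller's generators \cite{Wi}. If $M$ is the Gram matrix, we can take $C=\frac34M^{-1}$, extended by an identity block when $n>6$. Then $\langle C,M\rangle=9/2$, so $\psi$ violates \eqref{eq:slope}.
\end{proof}

Together with Theorem \ref{thm:full}, this proves Theorem \ref{th:main1}.

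\begin{proof}[Proof of Theorem \ref{th:main3}]
The powers of $\psi$ prove the last assertion, for every positive multiple of $\mathsf E_6$. For the first assertion we may take $n=5$, allowing $M$ to be singular. By Voronoi's reduction theory, $M$ is a nonnegative real combination of the squares of the minimal vectors of a perfect quadratic form $C$ on $\Lambda$, which we scale to have minimum one. By the theorem of Korkine and Zolotareff, $C$ is similar to $\mathsf A_5$, $\mathsf D_5$ or $\mathsf A_5^{+3}$; see \cite[Chapters 6 and 7]{Ma}. By Lemma \ref{lem:field}, Theorem \ref{thm:full} and \eqref{eq:slope}, every nonzero weak Jacobi form of index $M$ has weight at least $-\lfloor\langle C,M\rangle\rfloor$. It remains to write $M$ as a sum of $\lfloor\langle C,M\rangle\rfloor$ nonzero squares. This is automatic if the combination above can be chosen with integer coefficients.

\smallskip
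(i) For $\mathsf A_5$, the squares of the minimal vectors form a basis of $\mathcal S_5$, so the coefficients are integers.

\smallskip
(ii) For $\mathsf D_5$, in suitable coordinates $M=\sum_{i<j}\sum_\pm c_{ij}^\pm(\xi_i\pm\xi_j)^2$, and $M$ is integral on the lattice spanned by $\ZZ^5$ and $(\frac12,\dots,\frac12)$. In particular $c_{ij}^+-c_{ij}^-\in\ZZ$. After subtracting an integer number of squares we may assume $c^+_{ij}=c^-_{ij}=c_{ij}$. Then $M=2\sum d_i\xi_i^2$ with $d_i=\sum_{j\ne i}c_{ij}$. By integrality the $d_i$ are integers with even sum, and clearly $2d_i\le\sum_jd_j$. They are therefore the degrees of a multigraph without loops. Its edge multiplicities are an integer choice of the $c_{ij}$.

\smallskip
(iii) For $\mathsf A_5^{+3}$, we have $M=\sum_{i<j}c_{ij}(\xi_i+\xi_j)^2$ on the hyperplane $\xi_1+\dots+\xi_6=0$, and $M$ is integral on the lattice spanned by the permutations of $\frac12(1,1,1,-1,-1,-1)$. Pairing two of these vectors shows that $c_{ij}+c_{kl}\in\ZZ$ whenever the pairs $\{i,j\}$ and $\{k,l\}$ are disjoint. So the $c_{ij}$ are either all in $\ZZ$ or all in $\frac12+\ZZ$. In the second case, $M$ is a sum of squares of minimal vectors and of the form
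$$M_0=\frac12\sum_{i<j}(\xi_i+\xi_j)^2=(\xi_1-\xi_2)^2+\sum_{3\le i<j\le6}(\xi_i+\xi_j)^2 .$$
Here $\langle C,M_0\rangle=15/2$, and $M_0$ is a sum of seven squares, as required.
\end{proof}

\end{document}
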